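\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\W{\mathcal{W}}
\def\Q{\mathcal{Q}}
\def\D{\mathcal{D}}
\def\X{\mathcal{X}}
\def\bA{\mathbf{A}}
\def\id{\mathrm{id}}

\begin{document}

\title{On braided Wick $C^*$-algebras with contractive coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Wick algebra of an arbitrary self-adjoint braided operator $T$ on $\C^d\otimes\C^d$ with $\|T\|\le 1$, our main interest being the case $\|T\|=1$. We show that the Fock representation is bounded if and only if there are no $T$-symmetric tensors of large degree. In that case the Fock $C^*$-algebra is nuclear, and it is the quotient of the universal $C^*$-algebra by the quadratic relations $\ker(1+T)$. The Fock representation of the universal $C^*$-algebra is faithful if and only if, in addition, there are no $T$-antisymmetric tensors of large degree. The algebra is then $KK$-equivalent to $\C$, and the $K$-theory of its quotient by the compact operators is determined by the Hilbert series of the Fock space.
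\end{abstract}

\maketitle

\section{Introduction}

The same few questions come up for every system of deformed commutation relations. Are the generators bounded? Does the Fock representation give the universal $C^*$-algebra? Is this algebra nuclear, and which of its invariants survive the deformation?

For Wick relations with a braided operator of coefficients, the Fock representation exists whenever this operator is a contraction. At norm one, new algebraic relations appear among the generators. One meets there Clifford algebras, quantum balls, extensions of non-commutative tori, and the twisted tensor products of Cuntz--Toeplitz algebras studied in \cite{KOPWY}. These have been treated one family at a time, by methods particular to each. In this article we treat all braided contractions together, and we obtain necessary and sufficient conditions for boundedness and for faithfulness.

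\subsection{Context: Wick algebras}

Let $H=\C^d$ with orthonormal basis $e_1,\dots,e_d$, and let $T$ be a self-adjoint operator on $H\otimes H$. Inner products are linear in the second variable. The Wick algebra $W(T)$ of \cite{JSW2} is the unital $*$-algebra with generators $a_1,\dots,a_d$ and relations
\begin{equation}\label{wick}
a_i^*a_j=\delta_{ij}1+\sum_{k,l}\langle e_i\otimes e_l,\,T(e_j\otimes e_k)\rangle\, a_la_k^* .
\end{equation}
Write $T_i$ for $T$ acting on the factors $i,i+1$ of $H^{\otimes n}$. The operator $T$ is \emph{braided} if $T_1T_2T_1=T_2T_1T_2$. \emph{Throughout the article $T$ is self-adjoint and braided, and $\|T\|\le1$.} We do not assume that $T$ is invertible.

Bo\.zejko and Speicher \cite{BS} proved that such a $W(T)$ has a Fock representation $\pi_F$, possibly unbounded. J\o rgensen, Proskurin and Samoilenko \cite{JPS} proved that its kernel in the $*$-algebra $W(T)$ is generated by the quadratic elements coming from $\ker(1+T)$. We denote by $\W(T)$ the universal $C^*$-algebra of $W(T)$, when it exists. When $\pi_F$ is bounded, we denote by $\W_F(T)$ the $C^*$-algebra that it generates.

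\subsection{The case $\|T\|<1$}

Here $\W(T)$ is isomorphic to the Cuntz--Toeplitz algebra for $\|T\|<\sqrt2-1$, see \cite{JSW1,JSW2}. For the $q$-commutation relations, the algebra $\W_F(T)$ was studied by Dykema and Nica \cite{DN} and by Kennedy and Nica \cite{KN}. Kuzmin \cite{Ku} identified it with the Cuntz--Toeplitz algebra for all $|q|<1$. For $q_{ij}$-commuting isometries with $|q_{ij}|<1$, faithfulness and nuclearity were proved in \cite{KP}. We do not address the isomorphism problem in this range. The hypotheses of our theorems hold trivially in it, and our subject is what happens on its boundary.

\subsection{The case $\|T\|=1$}

Every non-zero self-adjoint solution of the braid equation has a multiple of norm one, so this class is very large. It contains, for instance, the normalized braidings of all finite-dimensional unitary modules over Drinfeld--Jimbo quantum groups with $q>0$.

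As far as we know, the questions above have been answered only for special families. These include:
\begin{itemize}
\item isometries commuting up to phases, and the related $q_{ij}$-CCR \cite{Pr,We,dJP};
\item the twisted CCR of Pusz and Woronowicz \cite{PW,PS};
\item Toeplitz algebras of right-angled Artin monoids \cite{CL,Iv};
\item the algebras $\mathcal E^q_{n,m}$ with $|q|=1$, whose nuclearity, faithfulness and $K$-theory are obtained in \cite{KOPWY} by Rieffel deformation.
\end{itemize}
Some condition on $T$ is needed. If $T$ is the flip, then $\pi_F$ is unbounded. If $T$ is minus the flip, then $\pi_F$ is bounded but is not faithful on $\W(T)$.

\subsection{Our results}

Consider the spaces of $T$-symmetric and $T$-antisymmetric tensors,
\[
H_n^{\pm}=\{x\in H^{\otimes n}:\ T_ix=\pm x,\ \ 1\le i<n\}.
\]
If $H_n^\pm=0$, then $H_m^\pm=0$ for all $m\ge n$. We show that these spaces are the only obstructions.

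\begin{enumerate}
\item The Fock representation is bounded if and only if $H_n^+=0$ for some $n$. In this case $\W(T)$ exists (Theorem~\ref{bounded}).
\item Whenever the Fock representation is bounded, $\W_F(T)$ is nuclear, and the kernel of $\W(T)\to\W_F(T)$ is the closed ideal generated by $\ker(1+T)$ (Theorem~\ref{kernel}). This is the $C^*$-algebraic form of the theorem of \cite{JPS}.
\item The Fock representation is bounded and faithful on $\W(T)$ if and only if $H_n^+=H_n^-=0$ for some $n$ (Theorem~\ref{faithful}).
\item Under the latter condition, the unital map $\C\to\W(T)$ is a $KK$-equivalence (Theorem~\ref{kk}). The $K$-theory of the quotient by the compact operators is computed in Theorem~\ref{quotient}.
\end{enumerate}

The proofs rest on two facts. The first is that the operator attached to the longest permutation in $S_n$ has norm $O(e^{-cn^2})$ on the $n$-particle space, even when $\|T\|=1$. The second is an explicit inverse for a certain defect operator. Together they yield a Poisson transform, which gives (2). For (4) we use a central limit theorem that holds in operator norm.

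Several ingredients have predecessors. The Poisson kernel is modelled on that of Popescu \cite{Po}. The inversion of the Fock form through the longest permutation is due to Bo\.zejko and Speicher \cite{BS}. Products like the one in Lemma~\ref{durfee} occur in the work of Zagier \cite{Za} and in the type~B Fock space of \cite{BEH}. Section~\ref{secK} combines Speicher's central limit theorem \cite{Sp} with Pimsner's theorem on Toeplitz algebras \cite{Pi} and a rotation homotopy of the kind used in its proof.

\subsection{Relation with deformed CCR}

Consider the relations
\begin{equation}\label{qij}
a_i^*a_j=\delta_{ij}1+q_{ij}a_ja_i^*,\qquad q_{ij}=\overline{q}_{ji},\quad |q_{ij}|\le1 .
\end{equation}
Here $T(e_j\otimes e_i)=q_{ij}e_i\otimes e_j$. If a word occurs in a vector of $H_n^\pm$ with non-zero coefficient, then so do all its rearrangements. Hence a letter $i$ can be repeated in it only if $q_{ii}=\pm1$. It follows that $H_{d+1}^\pm=0$ exactly when no $q_{ii}$ equals $\pm1$.

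Thus for all parameters with $q_{ii}\neq1$, the Fock $C^*$-algebra of \eqref{qij} is nuclear. It is universal for \eqref{qij} together with the relations $a_ja_i=q_{ij}a_ia_j$ for the pairs $(i,j)$ with $|q_{ij}|=1$. These extra relations are automatic if and only if all $|q_{ii}|<1$, and then the algebra is $KK$-equivalent to $\C$. This covers the algebras $\mathcal E^q_{n,m}$ and any mixture of the regimes $|q_{ij}|<1$ and $|q_{ij}|=1$.

\section{Bounded representations}

\subsection{Auxiliary results}

For $w\in S_n$ with a reduced expression $w=s_{i_1}\cdots s_{i_m}$, put $T_w=T_{i_1}\cdots T_{i_m}$. This is a well-defined contraction, and $T_w^*=T_{w^{-1}}$. We think of $T_w$ as moving the factor in position $i$ to position $w(i)$. We use two standard facts.
\begin{itemize}
\item[(B1)] If every pair inverted by $w$ is inverted by $u$, then $T_u=T_{uw^{-1}}T_w$. In particular, $T_w$ is isometric on every vector on which $T_u$ is isometric.
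\item[(B2)] If $w(i+1)=w(i)+1$, then $T_wT_i=T_{w(i)}T_w$. So if $w$ moves a group of consecutive factors as a whole, then $T_w$ carries along any polynomial in the $T_i$ acting inside this group.
\end{itemize}
Let $U_n=U_n(T)$ be the operator $T_w$ for the longest $w\in S_n$. It is self-adjoint, and $U_nT_i=T_{n-i}U_n$. Let $\beta_{k,l}$ be the operator $T_w$ for the permutation that moves the first $k$ factors past the last $l$. Thus $\beta_{k,1}=T_1\cdots T_k$, and $\beta_{k,k}$ is a self-adjoint braided contraction on $H^{\otimes k}\otimes H^{\otimes k}$.

Put $P_n=P_n(T)=\sum_{w\in S_n}T_w$.

\begin{proposition}[\cite{BS,JPS}]\label{known}
One has $P_n\ge0$ and $\ker P_n=\sum_{i<n}\ker(1+T_i)$.
\end{proposition}

Let $\F_n=H^{\otimes n}/\ker P_n$, with the inner product $\langle x,P_ny\rangle$. Put $\F=\bigoplus_{n\ge0}\F_n$, where $\F_0=\C\Omega$. The Fock representation is given by $\pi_F(a_i)x=e_i\otimes x$. It is bounded if $\|T\|<1$, see \cite{BS}.

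For $x\in H^{\otimes n}$ define $a(x)\in W(T)$ by $a(e_{i_1}\otimes\dots\otimes e_{i_n})=a_{i_1}\cdots a_{i_n}$ and linearity. By \eqref{wick}, the elements $a(x)a(y)^*$ span $W(T)$. Consequently, in any representation, a unit vector annihilated by all $a_i^*$ generates a copy of $\pi_F$.

Given a bounded representation on a Hilbert space $\X$, define the rows
\[
A_n\colon H^{\otimes n}\otimes\X\to\X,\qquad A_n(x\otimes h)=a(x)h,\qquad A=A_1 .
\]
Then \eqref{wick} reads
\begin{equation}\label{row}
A^*A=1+(1\otimes A)(T\otimes1)(1\otimes A^*).
\end{equation}

\subsection{A criterion for boundedness}

\begin{lemma}\label{norm}
Let $R$ be a self-adjoint contraction on $V\otimes V$ such that $\sum_{k<n}(1-R_k)\ge\eta>0$ on $V^{\otimes n}$. Suppose that a bounded operator $B\colon V\otimes\X\to\X$ and a number $\varepsilon\ge0$ satisfy
\[
B^*B=\varepsilon+(1\otimes B)(R\otimes1)(1\otimes B^*).
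\]
Then $\|B\|^2\le 2^{n+1}(1+\eta^{-1})\,\varepsilon$.
\end{lemma}

\begin{proof}
If $B\ne0$, rescale so that $\|B\|=1$. Fix $\varepsilon'>\varepsilon$ and a unit vector $x_0\in\X$ with $\|B^*x_0\|^2\ge1-\varepsilon'$. Put
\[
x_k=(1\otimes B^*)x_{k-1}\in V^{\otimes k}\otimes\X,\qquad \|x_k\|^2=1-t_k .
\]
We have $\|(1\otimes B)x_k\|\ge\langle x_{k-1},(1\otimes B)x_k\rangle=1-t_k$. The relation for $B^*B$ therefore gives
\[
\langle x_{k+1},R_kx_{k+1}\rangle\ge(1-t_k)^2-\varepsilon'\ge1-2t_k-\varepsilon' .
\]
Hence $t_{k+1}\le2t_k+\varepsilon'$, and so $t_k\le(2^k-1)\varepsilon'$. For $k<n$ we also get
\[
\langle x_n,(1-R_k)x_n\rangle\le\langle x_{k+1},(1-R_k)x_{k+1}\rangle\le 2t_k+\varepsilon'\le2^{k+1}\varepsilon' .
\]
Summing over $k$ yields $\eta(1-t_n)\le2^{n+1}\varepsilon'$. Thus $1\le2^{n+1}(1+\eta^{-1})\varepsilon'$. Now let $\varepsilon'\to\varepsilon$.
\end{proof}

\begin{theorem}\label{bounded}
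The Fock representation of $W(T)$ is bounded if and only if $H_n^+=0$ for some $n$. In this case there is a constant $C$ such that $\|A\|^2\le C$ in every bounded representation of $W(sT)$, $0\le s\le1$. In particular, $\W(T)$ exists.
\end{theorem}

\begin{proof}
If $\pi_F$ is bounded, then $\|P_n\|\le\|A\|^{2n}$. Since $P_n=n!$ on $H_n^+$, we get $H_n^+=0$ for large $n$.

Conversely, let $H_n^+=0$. Then $\sum_{k<n}(1-T_k)\ge\eta$ for some $\eta\in(0,1]$, and the same bound holds for every $sT$. Lemma~\ref{norm} gives the constant $C$. For $s<1$ it applies to the Fock representation of $W(sT)$, which means that
\[
P_{m+1}(sT)\le C\cdot1\otimes P_m(sT),\qquad m\ge0 .
\]
Letting $s\to1$, we see that the Fock representation of $W(T)$ is bounded.
\end{proof}

\section{The Fock representation}

In this section we assume that $H_k^+=0$ for a fixed $k\ge2$.

\subsection{The norm of $U_n$}

Let $C_n=\ker(1-U_n^2)\subset H^{\otimes n}$ be the space of vectors on which $U_n$ is isometric. It is invariant under the $T_i$, because $U_n^2$ commutes with them. By (B1) each $T_i$ is isometric on $C_n$, so $T_i^2=1$ there. Thus $w\mapsto T_w$ is a unitary representation of $S_n$ on $C_n$. Also $C_1=H$ and $C_{n+1}\subset C_n\otimes H$.

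The restriction of $P_k$ to $C_k$ is $k!$ times the projection onto the $S_k$-invariant vectors. These lie in $H_k^+=0$. Hence
\begin{equation}\label{range}
\operatorname{ran}P_k\subset V:=C_k^{\perp}.
\end{equation}
By (B2), the space $V\otimes V$ is invariant under $\beta_{k,k}$.

\begin{lemma}\label{blocks}
Let $R$ be the restriction of $\beta_{k,k}$ to $V\otimes V$. If $p!>d^{pk}$, then $\|U_p(R)\|<1$.
\end{lemma}

\begin{proof}
Divide $pk$ tensor factors into $p$ consecutive blocks of length $k$. Let $\sigma\in S_{pk}$ reverse the order of the blocks and be increasing on each of them. Then $U_p(R)$ is the restriction of $T_\sigma$ to $V^{\otimes p}$. Suppose that $T_\sigma$ is isometric on a unit vector $x\in V^{\otimes p}$. We construct $p!$ orthonormal vectors in $H^{\otimes pk}$.

We have $V=V_1\oplus\dots\oplus V_{k-1}$, where
\[
V_j=\bigl((C_j\otimes H)\ominus C_{j+1}\bigr)\otimes H^{\otimes(k-j-1)} .
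\]
The projections onto the $V_j$ are polynomials in $T_1,\dots,T_{k-1}$. By (B2), their tensor products commute with $T_\sigma^2$. So we may assume that $x\in V_{j_1}\otimes\dots\otimes V_{j_p}$. Write the $i$-th block as $\mathsf p_i\mathsf l_i\mathsf r_i$, where $\mathsf p_i$ consists of the first $j_i$ factors, $\mathsf l_i$ is the next factor, and $\mathsf r_i$ is the rest.

Call $w\in S_{pk}$ \emph{admissible} if it is increasing on each block. For such $w$ the vector $x_w=T_wx$ has norm one, by (B1). If $w$ and $s_mw$ are both admissible, then
\begin{equation}\label{move}
T_mx_w=x_{s_mw}.
\end{equation}
This is clear if $s_mw$ is longer than $w$. Otherwise $x_w=T_mx_{s_mw}$, so $T_m$ is isometric on $x_{s_mw}$, and $T_m^2$ fixes this vector.

For $\tau\in S_p$ let $y_\tau$ be the vector $x_w$ for the admissible arrangement
\[
\mathsf p_1\cdots\mathsf p_p\ \ \mathsf l_{\tau(1)}\cdots\mathsf l_{\tau(p)}\ \ \mathsf r_1\cdots\mathsf r_p .
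\]
Let $\tau\ne\tau'$, say $i=\tau(m)\ne\tau'(m)=i'$, and put $j=j_i$. Let $G$ be the product of $T$'s which moves $\mathsf p_i$ to the right end of the first group and the $m$-th factor of the second group to the left end of that group. In both arrangements only factors from different blocks are exchanged. By \eqref{move}, the contraction $G$ is isometric on $y_\tau$ and on $y_{\tau'}$. Hence $\langle Gy_\tau,Gy_{\tau'}\rangle=\langle y_\tau,y_{\tau'}\rangle$.

Let $E$ be the projection onto $C_{j+1}$, acting on the last $j$ positions of the first group and the position following them. In $Gy_\tau$ these positions hold $\mathsf p_i\mathsf l_i$. By (B2) and the definition of $V_j$, we get $EGy_\tau=0$.

In $Gy_{\tau'}$ these positions hold $\mathsf p_i\mathsf l_{i'}$. Write $U_{j+1}=(1\otimes U_j)\beta_{j,1}$. The factor $\beta_{j,1}$ is isometric on $Gy_{\tau'}$ by \eqref{move}. The factor $U_j$ then acts on $\mathsf p_i$, and is isometric by (B2). Hence $EGy_{\tau'}=Gy_{\tau'}$.

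So the vectors $y_\tau$ are orthonormal, and $p!\le d^{pk}$.
\end{proof}

\begin{lemma}\label{lines}
Let $R$ be a self-adjoint braided contraction and $p\ge2$. Then $\|U_m(R)\|\le\|U_p(R)\|^{M^2}$ whenever $m\ge p(p+1)M$.
\end{lemma}

\begin{proof}
We use the familiar grid configuration of incidence geometry. Consider the $p(p+1)M$ lines $y=sx+b$ with integers $1\le s\le p$ and $1\le b\le(p+1)M$. Each of the $M^2$ integer points with $1\le x\le M$ and $pM<y\le(p+1)M$ lies on exactly $p$ of these lines.

Order the lines by height, and let $x$ run from $-\infty$ to $+\infty$. At an intersection point, the lines through it are consecutive, and their order gets reversed. This writes the total permutation $w$ as a product of reversals of intervals. Two lines cross at most once, so the lengths add. At least $M^2$ of the intervals have $p$ elements, and therefore $\|R_w\|\le\|U_p(R)\|^{M^2}$. Finally, $\|U_m(R)\|\le\|R_w\|$ by (B1).
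\end{proof}

The operator $U_n$ commutes with $P_n$. So it induces a self-adjoint operator on $\F_n$, denoted by the same letter. Let $\omega_n\le1$ be its norm there. Let $\rho_n\colon H^{\otimes n}\to\F_n$ be the quotient map, and let $\rho_n^+$ be its right inverse of least norm.

\begin{proposition}\label{decay}
There are constants $C,c>0$ such that $\omega_n\le Ce^{-cn^2}$ for all $n$.
\end{proposition}

\begin{proof}
The number $\omega_n$ is the norm of the restriction of $U_n$ to $\operatorname{ran}P_n\subset H^{\otimes n}$. Put $m=\lfloor n/k\rfloor$. The coset decomposition of $S_n$ shows that $P_k^{\otimes m}\otimes1$ is a left factor of $P_n$. By \eqref{range},
\[
\operatorname{ran}P_n\subset V^{\otimes m}\otimes H^{\otimes(n-mk)} .
\]
By (B1), $U_m(\beta_{k,k})\otimes1$ is a right factor of $U_n$, the other factor being a contraction. Hence $\omega_n\le\|U_m(R)\|$, with $R$ as in Lemma~\ref{blocks}. Now apply Lemmas~\ref{blocks} and~\ref{lines}.
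\end{proof}

\subsection{Identities in the Fock space}

The algebraic direct sum of the $\F_n$ is a braided Hopf algebra, see \cite[Ch.~9, 10]{Ma}. We recall its structure. The product $\mu$ is concatenation, with components $\mu_{m,l}\colon\F_m\otimes\F_l\to\F_{m+l}$. The coproduct $\delta$ has the components $\mu_{m,l}^*$, which are induced by the sums of $T_w$ over shuffles. The braiding $\beta$ is induced by the $\beta_{m,l}$. The antipode $S$ equals $(-1)^nU_n$ on $\F_n$. With $\epsilon$ the projection onto $\Omega$, one has
\begin{gather}
\mu(S\otimes1)\delta=\mu(1\otimes S)\delta=\epsilon,\label{antipode}\\
\delta\mu=(\mu\otimes\mu)(1\otimes\beta\otimes1)(\delta\otimes\delta),\qquad S\mu=\mu\beta(S\otimes S).\label{hopf}
\end{gather}
Moreover $\beta$ is natural with respect to $\mu$, $\delta$ and $S$. For instance,
\[
\beta(\mu\otimes1)=(1\otimes\mu)(\beta\otimes1)(1\otimes\beta).
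\]
All of these are identities between linear combinations of positive braids, so they do not require $T$ to be invertible.

\begin{lemma}\label{expo}
There is a constant $C$ such that $\|\rho_n\|\le C^n$ and $\|\rho_n^+\|\le C^n$ for all $n$.
\end{lemma}

\begin{proof}
The first bound holds because $\|\rho_n\|^2=\|P_n\|$ and $\pi_F$ is bounded. Put $\gamma_n=\|\rho_n^+\|^2$. On $\F_n$, $n\ge1$, identity \eqref{antipode} reads
\[
1+(-1)^nU_n=-\sum_{0<m<n}(-1)^m\mu_{m,n-m}(U_m\otimes1)\mu_{m,n-m}^* .
\]
Since $\mu_{m,l}=\rho_{m+l}(\rho_m^+\otimes\rho_l^+)$, it follows that
\[
(1-\omega_n)\|x\|^2\le\sum_{0<m<n}\gamma_m\gamma_{n-m}\,\|\rho_n^*x\|^2,\qquad x\in\F_n .
\]
By Proposition~\ref{decay}, $\gamma_n\le2\sum_{0<m<n}\gamma_m\gamma_{n-m}$ for all $n\ge n_0$. Take $K\ge1$ with $\gamma_n\le K$ for $n<n_0$. By induction, $\gamma_n\le2^{n-1}K^n\mathrm{Cat}_{n-1}\le(8K)^n$, where $\mathrm{Cat}_n$ is the $n$-th Catalan number.
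\end{proof}

Let $N$ be the number operator. For $r\in\C$ put
\[
D_r=\mu(r^NS\otimes1)\delta ,
\]
and let $D_{r,n}$ be its restriction to $\F_n$.

\begin{lemma}\label{durfee}
For $|r|<1$ the operator $D_{r,n}$ is invertible, and $\|D_{r,n}^{-1}\|\le C^{2n}(1-|r|)^{-n}$. Moreover,
\begin{equation}\label{inverse}
D_r\,\mu\bigl(D_r^{-1}r^NS^2\otimes1\bigr)\delta=1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=r^NS$, and write $\mu^{(j)}$ for the product of $j$ factors. By \eqref{hopf} and naturality,
\begin{align}
D_r\mu&=\mu^{(4)}(\beta\otimes1\otimes1)(1\otimes\beta\otimes1)(\sigma\otimes1\otimes\sigma\otimes1)(\delta\otimes\delta)\notag\\
&=\mu^{(3)}(\beta\otimes1)(D_r\otimes\sigma\otimes1)(1\otimes\delta).\label{action}
\end{align}
For $\xi\in H$ we have $\delta\xi=\xi\otimes\Omega+\Omega\otimes\xi$ and $\sigma\xi=-r\xi$. So on $\F_n\otimes H$ formula \eqref{action} becomes $D_r\mu=\mu(1-r\beta)(D_r\otimes1)$. Hence $D_{r,n}\rho_n=\rho_n\widetilde D_{r,n}$, where
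\[
\widetilde D_{r,n}=(1-rT_1\cdots T_{n-1})\cdots(1-rT_1T_2)(1-rT_1)(1-r).
\]
This operator has an inverse of norm at most $(1-|r|)^{-n}$. Thus $D_{r,n}$ is invertible, with $D_{r,n}^{-1}=\rho_n\widetilde D_{r,n}^{-1}\rho_n^+$. The estimate follows from Lemma~\ref{expo}.

By \eqref{action} and coassociativity, the left-hand side of \eqref{inverse} equals
\[
\mu^{(3)}(\beta\otimes1)(r^NS^2\otimes r^NS\otimes1)(\delta\otimes1)\delta
=\mu\bigl(r^N\mu\beta(S\otimes S)(S\otimes1)\delta\otimes1\bigr)\delta .
\]
By \eqref{hopf} and \eqref{antipode}, $\mu\beta(S\otimes S)(S\otimes1)\delta=S\mu(S\otimes1)\delta=\epsilon$. So the expression equals $\mu(\epsilon\otimes1)\delta=1$.
\end{proof}

For $d=1$ and $T=q$, formula \eqref{inverse} is Cauchy's identity
\[
\frac1{(r;q)_n}=\sum_m\binom nm_{\!q}\frac{r^mq^{m^2-m}}{(r;q)_m}.
\]

\subsection{$\W_F(T)$ is nuclear}

Let $\mathcal J\subset\W(T)$ be the closed ideal generated by the elements $a(x)$, $x\in\ker(1+T)$. Put $\Q=\W(T)/\mathcal J$, and represent $\Q$ faithfully on a Hilbert space $\X$. By Proposition~\ref{known}, $\pi_F$ factors through $\Q$, and $a(x)=0$ in $\Q$ for all $x\in\ker P_n$. So $a(x)\in\Q$ is defined for $x\in\F_n$, and we have the rows
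\[
\bA_n=A_n(\rho_n^+\otimes1)\colon\F_n\otimes\X\to\X,\qquad \bA_n(x\otimes h)=a(x)h .
\]
Their entries lie in $\Q$, and
\begin{equation}\label{product}
\bA_m(1\otimes\bA_l)=\bA_{m+l}(\mu_{m,l}\otimes1).
\end{equation}
By Lemma~\ref{expo}, $\|\bA_n\|$ grows at most exponentially. In the Fock representation, $\bA_n$ is given by $\mu$.

Every $*$-polynomial in the generators of $\Q$ is a finite sum $\sum\bA_n(X_{nm}\otimes1)\bA_m^*$ with $X_{nm}\colon\F_m\to\F_n$. Let $m$ be the least index for which some $X_{nm}$ is non-zero. Then the image of this sum under $\pi_F$ acts on $\F_m$ as $\sum_nX_{nm}\neq0$. Thus $\pi_F$ is injective on $*$-polynomials.

Define linear maps on $\Q$ by
\[
\Lambda_r(x)=\sum_{n\ge0}(-r)^n\bA_n(U_n\otimes x)\bA_n^*,\qquad
\Gamma_r(x)=\sum_{n\ge0}r^n\bA_n(1\otimes x)\bA_n^* .
\]
By Proposition~\ref{decay}, the first series converges in norm for all $r\in\C$. The second has a radius of convergence $r_0>0$. By \eqref{product} and \eqref{antipode},
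\begin{equation}\label{gammalambda}
\Gamma_r\Lambda_r=\Lambda_r\Gamma_r=\id,\qquad |r|<r_0 .
\end{equation}
Put $\Delta_r=\Lambda_r(1)\in\Q$. Then $\pi_F(\Delta_r)=D_r$.

\begin{lemma}\label{positive}
For $0\le r<1$ the element $\Delta_r$ is positive and invertible.
\end{lemma}

\begin{proof}
By Proposition~\ref{decay} and Lemma~\ref{durfee}, the series
\[
\Theta_r=\sum_{n\ge0}r^n\bA_n\bigl(D_{r,n}^{-1}U_n^2\otimes1\bigr)\bA_n^*
\]
converges locally uniformly in the disc $|r|<1$. Hence $\Delta_r\Theta_r-1$ is holomorphic there. Its Taylor coefficients at $0$ are $*$-polynomials, and $\pi_F$ annihilates them by \eqref{inverse}. So they vanish, and $\Delta_r\Theta_r=1$.

For $0\le r<1$ the element $\Delta_r$ is self-adjoint, and therefore invertible. It depends continuously on $r$, and $\Delta_0=1$. So it is positive.
\end{proof}

\begin{lemma}\label{radius}
One has $r_0\ge1$.
\end{lemma}

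\begin{proof}
Suppose that $r_0<1$. By Lemma~\ref{positive}, $\Delta_r\ge c>0$ for $0\le r\le r_0$. For $0\le r<r_0$ the map $\Gamma_r$ is completely positive and $\Gamma_r(\Delta_r)=1$. Hence $\|\Gamma_r\|=\|\Gamma_r(1)\|\le c^{-1}$.

By \eqref{gammalambda}, $\Lambda_{r_0}$ is a limit of invertible operators with uniformly bounded inverses, so it is invertible. Therefore the function $\Gamma_r(1)=\sum r^n\bA_n\bA_n^*$ continues holomorphically, as $\Lambda_r^{-1}(1)$, to a disc $|r-r_0|<2\varepsilon$.

Let $\varphi$ be a state. The series $\sum r^n\varphi(\bA_n\bA_n^*)$ has non-negative coefficients. By Pringsheim's theorem it converges at $r_0+\varepsilon$. By uniform boundedness,
\[
\sup_n\,(r_0+\varepsilon)^n\|\bA_n\|^2<\infty .
\]
This contradicts the definition of $r_0$.
\end{proof}

Now we can prove the main result of this section.

\begin{theorem}\label{kernel}
Suppose that the Fock representation of $W(T)$ is bounded. Then its kernel in $\W(T)$ is the closed ideal generated by the elements $a(x)$, $x\in\ker(1+T)$. The algebra $\W_F(T)$ is nuclear, and it contains the compact operators on $\F$.
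\end{theorem}

\begin{proof}
For $0<r<1$ define
\[
K_r\colon\X\to\F\otimes\X,\qquad K_r=\sum_{n\ge0}r^{n/2}\bigl(1\otimes\Delta_r^{1/2}\bigr)\bA_n^* .
\]
By Lemma~\ref{radius} the series converges in norm, and $K_r^*K_r=\Gamma_r(\Delta_r)=1$. Consider the unital completely positive map
\[
\Psi_r(X)=K_r^*(X\otimes1)K_r,\qquad X\in\mathbb B(\F).
\]
Let $E_M$ be the projection onto $\F_0\oplus\dots\oplus\F_M$. The finite columns $(E_M\otimes1)K_r$ have entries in $\Q$, and they converge to $K_r$ in norm. Hence $\Psi_r(E_MXE_M)\to\Psi_r(X)$ in norm, and $\Psi_r$ takes values in $\Q$.

For $x\in\F_n$ we have $K_r^*(x\otimes h)=r^{n/2}a(x)\Delta_r^{1/2}h$. Therefore
\[
K_r^*(\pi_F(a_i)\otimes1)=r^{1/2}a_iK_r^* .
\]
It follows that
\[
\Psi_r\bigl(\pi_F(a(x)a(y)^*)\bigr)=r^{(n+m)/2}a(x)a(y)^*,\qquad x\in\F_n,\ y\in\F_m .
\]
So $\Psi_r\circ\pi_F\to\id_\Q$ pointwise in norm as $r\to1$. In particular, $\pi_F$ is injective on $\Q$, that is, $\Q\simeq\W_F(T)$.

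The unital completely positive maps $z\mapsto\Psi_r(E_M\pi_F(z)E_M)/\|\Psi_r(E_M)\|$ might fail to preserve the unit exactly, but they are in any case completely positive contractions. They factor through the matrix algebras $\mathbb B(E_M\F)$. Letting first $M\to\infty$ and then $r\to1$, they approximate $\id_\Q$ pointwise. Thus $\Q$ is nuclear.

Finally, $\pi_F(\Delta_1)=D_1=\epsilon$ by \eqref{antipode}. Since $\Omega$ is cyclic, $\W_F(T)$ contains all compact operators.
\end{proof}

\begin{corollary}
If the Fock representation is bounded, then every $C^*$-algebra generated by field operators $\pi_F(a(\xi)+a(\xi)^*)$ is exact. This applies to the mixed $q$-Gaussian $C^*$-algebras with $q_{ij}\in[-1,1]$ and $q_{ii}<1$.
\end{corollary}

\subsection{Faithfulness}

\begin{lemma}\label{rank}
One has $H_m^+=H_m^-=0$ for some $m$ if and only if $\|U_n\|<1$ on $H^{\otimes n}$ for some $n$.
\end{lemma}

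\begin{proof}
We have $H_n^\pm\subset C_n$, which gives one implication. Conversely, let $n>(m-1)^2$ and suppose that $C_n\ne0$. A Young diagram with $n$ boxes has a row or a column with at least $m$ boxes. By the branching rule, the restriction of the representation $C_n$ to $S_m$ contains the trivial or the sign representation. So $H_m^+\ne0$ or $H_m^-\ne0$.
\end{proof}

\begin{theorem}\label{faithful}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] The Fock representation is bounded and is faithful on $\W(T)$.
\item[(b)] $H_n^+=H_n^-=0$ for some $n$.
\item[(c)] $\|U_n\|<1$ on $H^{\otimes n}$ for some $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (b) and (c) are equivalent by Lemma~\ref{rank}. By Theorem~\ref{bounded} we may assume that $H_k^+=0$. Put $L=\ker(1+T)$. In a bounded representation, let $B$ be the restriction of $A_2$ to $L\otimes\X$. By Theorem~\ref{kernel}, condition (a) means that $B=0$ in every bounded representation.

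Assume (c). Applying \eqref{row} twice gives
\[
A^*A_2=(1\otimes A)(1+T_1)+(1\otimes A_2)T_1T_2(1\otimes1\otimes A^*).
\]
The first term vanishes on $L\otimes\X$, and $T_1T_2$ maps $L\otimes H$ into $H\otimes L$. So $A^*B=(1\otimes B)T_1T_2(1_L\otimes A^*)$. Using this twice, we get
\[
A_2^*B=(1\otimes B)\beta_{2,2}(1_L\otimes A_2^*).
\]
We project the left-hand side onto $L\otimes\X$ and use (B2). This gives
\[
B^*B=(1\otimes B)(R\otimes1)(1\otimes B^*),\qquad R=\beta_{2,2}|_{L\otimes L}.
\]
Suppose that $x\in L^{\otimes p}$ is fixed by all $R_i$. Then $U_{2p}x=U_p(R)T^{\otimes p}x=(-1)^px$. For $2p\ge n$ we have $\|U_{2p}\|<1$, so $x=0$. Hence Lemma~\ref{norm} applies with $\varepsilon=0$, and $B=0$.

Now assume that $H_n^-\ne0$ for all $n$. Let $s<1$, and let $B_s$ be the restriction of $A_2$ to $L\otimes\F$ in the Fock representation of $W(sT)$. On $H_n^-$ the operator $P_n(sT)$ is the scalar $[1][2]\cdots[n]$, where $[m]=(1-(-s)^m)/(1+s)$. Since $H_n^-\subset L\otimes H_{n-2}^-$, we get $\|B_s\|^2\ge[n-1][n]$ for all $n$. Letting $n\to\infty$ gives $\|B_s\|\ge(1+s)^{-1}\ge1/2$.

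By Theorem~\ref{bounded} these representations are uniformly bounded. Their ultraproduct along a sequence $s\to1$ is a bounded representation of $W(T)$ with $\|B\|\ge1/2$. So (a) fails.
\end{proof}

\begin{corollary}\label{cont}
Let $T^{(j)}\to T$ be self-adjoint braided contractions, and let $T$ satisfy the conditions of Theorem~\ref{faithful}. Then for every $*$-polynomial $f$, the norm of $f$ in the Fock representation of $W(T^{(j)})$ converges to its norm in the Fock representation of $W(T)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{norm} and Theorem~\ref{bounded}, the generators are uniformly bounded for large $j$. Any ultraproduct of these Fock representations is a bounded representation of $W(T)$. So Theorem~\ref{faithful} bounds the upper limit by $\|\pi_F(f)\|$. For a finite sum $x$ of tensors, $\|\pi_F(f)x\|^2$ and $\|x\|^2$ depend continuously on $T$. This gives the bound for the lower limit.
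\end{proof}

\section{$K$-theory}\label{secK}

In this section we assume that $\omega=\|U_n\|<1$ on $H^{\otimes n}$ for a fixed $n$. By Theorems~\ref{kernel} and~\ref{faithful}, $\W(T)=\W_F(T)$ is nuclear.

\subsection{Adjoining isometries}

For $i,j\ge0$ put $c_{ij}=0$ if $i=j\ge1$, and $c_{ij}=1$ otherwise. For a finite set $J\subset\Z_+$, define $F_J$ on $\ell^2(J)\otimes\ell^2(J)$ by
\[
F_J(f_i\otimes f_j)=c_{ij}f_j\otimes f_i ,
\]
where $(f_j)$ is the standard basis. Then $T\otimes F_J$ is a self-adjoint braided contraction on the tensor square of $H\otimes\ell^2(J)$. Since
\[
U_n(T\otimes F_J)=U_n(T)\otimes U_n(F_J),
\]
we have $\|U_n(T\otimes F_J)\|\le\omega$. So the algebra $\D_J=\W(T\otimes F_J)$ exists and is nuclear, and its Fock representation is faithful.

The algebra $\D_J$ is generated by the entries $a^{(j)}(\xi)$, $\xi\in H$, of rows $A^{(j)}$, $j\in J$. These are subject to the relations
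\begin{equation}\label{copies}
A^{(i)*}A^{(j)}=\delta_{ij}+c_{ij}(1\otimes A^{(j)})(T\otimes1)(1\otimes A^{(i)*}).
\end{equation}
In particular $\D_\emptyset=\C$ and $\D_{\{0\}}=\W(T)$, and $A^{(j)}$ is an isometry for $j\ge1$.

\begin{lemma}\label{uniform}
There is a constant $C$, independent of $J$, such that
\[
\Bigl\|\sum_{j\in J}A^{(j)}A^{(j)*}\Bigr\|\le C .
\]
\end{lemma}

\begin{proof}
Put $R=T\otimes F_J$. For a unit vector $x$ in the $n$-th tensor power,
\[
1-\omega\le\|x-U_n(R)x\|\le\binom n2\max_i\|(1-R_i)x\| .
\]
Since $(1-R_i)^2\le2(1-R_i)$, the operator $\sum_{i<n}(1-R_i)$ is bounded below by a positive constant depending only on $n$ and $\omega$. Now apply Lemma~\ref{norm}.
\end{proof}

\begin{lemma}\label{pimsner}
Let $j\ge1$ and $j\notin J$. Then the natural map $\D_J\to\D_{J\cup\{j\}}$ is injective and is a $KK$-equivalence.
\end{lemma}

\begin{proof}
Consider the Fock representation of $\D_{J\cup\{j\}}$, and let $\xi\in H$ be a unit vector. The unit vector $a^{(j)}(\xi)\Omega$ is annihilated by all $A^{(i)*}$, $i\in J$. So it generates a copy of the faithful Fock representation of $\D_J$. This proves injectivity. It also shows that $\D_J$ acts faithfully from the left on
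\[
E=\overline{\operatorname{span}}\ \D_J\,a^{(j)}(H)\,\D_J .
\]

Let $x,y$ be words in the generators $a^{(i)}(\cdot)$, $i\in J$, and consider $a^{(j)}(\xi)^*xy^*a^{(j)}(\eta)$. By \eqref{copies} we can move $a^{(j)*}$ to the right through $x$, and $a^{(j)}$ to the left through $y^*$. When they meet they give a scalar, because $c_{jj}=0$. Hence $E^*E\subset\D_J$, and $E$ is a $C^*$-correspondence over $\D_J$. It is full, since it contains isometries.

The Toeplitz algebra $\mathcal T_E$ maps onto $\D_{J\cup\{j\}}$ by its universal property \cite[Theorem~3.4]{Pi}. Conversely, each relation in \eqref{copies} involving $j$ is of one of three kinds: a formula for an inner product in $E$, a linear relation in the bimodule $E$, or the adjoint of such a relation. So these relations hold in $\mathcal T_E$, and we obtain an inverse map. Thus $\D_{J\cup\{j\}}\simeq\mathcal T_E$. By \cite[Theorem~4.4]{Pi}, the inclusion $\D_J\to\mathcal T_E$ is a $KK$-equivalence.
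\end{proof}

Put
\[
\D=\varinjlim\D_{\{0,\dots,M\}},\qquad \D'=\varinjlim\D_{\{1,\dots,M\}} .
\]
By Lemma~\ref{pimsner} and the Milnor sequence for inductive limits of separable nuclear algebras \cite[Section~21]{Bl}, the maps
\[
\iota\colon\W(T)=\D_{\{0\}}\to\D,\qquad \iota'\colon\C\to\D'
\]
are $KK$-equivalences. Let $\kappa\colon\D'\to\D$ be the natural map.

\subsection{$\W(T)$ is $KK$-equivalent to $\C$}

\begin{lemma}\label{clt}
There is a unital asymptotic morphism $\psi$ from $\W(T)$ to $\D'$ such that $\kappa\circ\psi$ is homotopic to $\iota$.
\end{lemma}

\begin{proof}
For $u\in[M,M+1]$, $M\ge1$, put
\[
v_j(u)=u^{-1/2}\quad(1\le j\le M),\qquad v_{M+1}(u)=\bigl((u-M)/u\bigr)^{1/2},
\]
and $v_j(u)=0$ for $j>M+1$. These functions are continuous on $[1,\infty)$. They satisfy $\sum_jv_j(u)^2=1$ and $v_j(u)^2\le1/u$. For $\theta\in[0,\pi/2]$ consider the row
\[
B=B_{u,\theta}=\cos\theta\,A^{(0)}+\sin\theta\sum_{j\ge1}v_j(u)A^{(j)} .
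\]
By Lemma~\ref{uniform}, $\|B\|^2\le C$. By \eqref{copies},
\begin{multline*}
B^*B=1+(1\otimes B)(T\otimes1)(1\otimes B^*)\\
-\sin^2\theta\sum_{j\ge1}v_j(u)^2(1\otimes A^{(j)})(T\otimes1)(1\otimes A^{(j)*}).
\end{multline*}
The last sum lies between $-u^{-1}Y$ and $u^{-1}Y$, where $Y=1\otimes\sum_jA^{(j)}A^{(j)*}$. So its norm is at most $C/u$.

Thus $B$ satisfies \eqref{row} asymptotically as $u\to\infty$, uniformly in $\theta$. By the universal property of $\W(T)$, it defines a unital homomorphism
\[
\W(T)\to C_b\bigl([1,\infty),C([0,\pi/2],\D)\bigr)\big/C_0\bigl([1,\infty),C([0,\pi/2],\D)\bigr).
\]
This is a homotopy of asymptotic morphisms. At $\theta=0$ it is $\iota$. At $\theta=\pi/2$ only the rows with $j\ge1$ occur, so the same formula defines an asymptotic morphism $\psi$ into $\D'$.
\end{proof}

\begin{theorem}\label{kk}
If $H_n^+=H_n^-=0$ for some $n$, then the unital map $\nu\colon\C\to\W(T)$ is a $KK$-equivalence. In particular, $\W(T)$ satisfies the UCT, $K_0(\W(T))=\Z\cdot[1]\simeq\Z$, and $K_1(\W(T))=0$.
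\end{theorem}

\begin{proof}
All the algebras involved are separable and nuclear. So $E$-theory and $KK$-theory coincide for them \cite[Section~25]{Bl}. We write products in the order of composition of maps. Put
\[
\alpha=[\iota']^{-1}[\psi]\in KK(\W(T),\C).
\]
Since $\psi$ is unital, $[\psi][\nu]=[\iota']$, and so $\alpha[\nu]=1$. Since $\iota\nu=\kappa\iota'$, Lemma~\ref{clt} gives
\[
[\iota][\nu]\alpha=[\kappa][\iota']\alpha=[\kappa][\psi]=[\iota].
\]
As $[\iota]$ is invertible, $[\nu]\alpha=1$.
\end{proof}

\subsection{$K$-groups of the quotient by the compact operators}

By Theorem~\ref{kernel}, $\W(T)$ contains the compact operators $\mathbb K$ on $\F$. The quotient $\mathcal O(T)=\W(T)/\mathbb K$ is the analogue of the Cuntz algebra. Put
\[
h(z)=\sum_{m\ge0}(\dim\F_m)z^m .
\]

\begin{theorem}\label{quotient}
Suppose that $H_n^+=H_n^-=0$ for some $n$. Then $1/h$ is a polynomial with integer coefficients. Let $\chi$ be its value at $z=1$. Then
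\[
K_0(\mathcal O(T))\simeq\Z/\chi\Z,\qquad
K_1(\mathcal O(T))\simeq\begin{cases}0,&\chi\ne0,\\ \Z,&\chi=0,\end{cases}
\]
and $K_0$ is generated by the class of the unit. If $\chi\ne0$ and $\mathcal O(T)$ is simple and purely infinite, then $\mathcal O(T)\simeq\mathcal O_{|\chi|+1}$.
\end{theorem}

\begin{proof}
The maps $\iota,\iota',\kappa,\psi$ and the homotopy in Lemma~\ref{clt} are equivariant for the gauge action of $\mathbb T$, which multiplies all generators by the same scalar. Pimsner's equivalence is equivariant as well \cite[Remark~4.10]{Pi}. Equivariant $K$-theory is continuous, and it is homotopy invariant with respect to equivariant asymptotic morphisms. So the proof of Theorem~\ref{kk} shows that
\[
K_0^{\mathbb T}(\W(T))=R(\mathbb T)\cdot[1],\qquad R(\mathbb T)=\Z[z,z^{-1}].
\]
In particular, the vacuum projection has the class $[\epsilon]=f\cdot[1]$ for some Laurent polynomial $f$.

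Let $Z$ be a finite-dimensional representation of $\mathbb T$. An invariant projection in $\W(T)\otimes\mathbb B(Z)$ acts on $\F\otimes Z$, and the character of its range is a formal Laurent series. This defines an $R(\mathbb T)$-linear map $K_0^{\mathbb T}(\W(T))\to\Z((z))$ with $[1]\mapsto h$ and $[\epsilon]\mapsto1$. Hence $fh=1$. So $f=1/h$ is a polynomial.

Forgetting the action, we get $[\epsilon]=\chi[1]$ in $K_0(\W(T))$. The $K$-groups now follow from the six-term sequence of the extension
\[
0\to\mathbb K\to\W(T)\to\mathcal O(T)\to0 .
\]
The algebra $\mathcal O(T)$ is nuclear and satisfies the UCT. So the last statement follows from the Kirchberg--Phillips theorem \cite{Ph}.
\end{proof}

For $\|T\|<1$ one has $1/h=1-dz$. For $\mathcal E^q_{n,m}$ with $|q|=1$ one has $1/h=(1-nz)(1-mz)$.

\begin{remark}
The condition on $H_n^-$ cannot be dropped in Theorem~\ref{kk} if $\W(T)$ is replaced by $\W_F(T)$. Indeed, if $T$ is minus the flip, then $\W_F(T)=M_{2^d}(\C)$. When $H_n^-\ne0$ for all $n$, Theorem~\ref{kernel} describes the Fock algebra, but we do not know whether the universal algebra is always nuclear.

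Theorem~\ref{kk} does not determine the isomorphism class of $\W(T)$. That class does vary on the boundary $\|T\|=1$, since already $\mathcal E^q_{1,1}$ remembers the non-commutative torus \cite{Pr,We}. A classification in this generality would have to take the ideal structure into account.
\end{remark}

\end{document}
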